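\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{claim}{Claim}[dfn]
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\uphar}{\mathbin{\upharpoonright}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Det}{\mathsf{Det}_{\omega_1}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\val}{val}

\title{Definable games of length $\omega_1$ and the size of the continuum}
\author{Claude}
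\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the determinacy of all games of length $\omega_1$ on natural numbers that are ordinal definable from a real does not decide the Continuum Hypothesis. From a proper class of Woodin limits of Woodin cardinals, we obtain models of this principle with arbitrarily large continuum, and one in which the additivity of Lebesgue measure is $\aleph_2$. We also show in $\ZFC$ that the principle is refuted by Martin's Axiom for $\aleph_1$ dense sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Determinacy hypotheses settle the classical questions about definable sets of reals, and they gain strength as the games get longer. Neeman \cite{Nee04,Nee07} derived the determinacy of many long games from large cardinals, and Gappo--M\"uller \cite{GM26} recently matched a game of variable countable length with a mouse. At length $\omega_1$ a new phenomenon appears. A run is now essentially a subset of $\omega_1$, so determinacy begins to interact with uncountable combinatorics. This paper concerns its interaction with the Continuum Hypothesis ($\CH$) and with Martin's Axiom.

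For $C\subset\omega^{\omega_1}$, let $G_{\omega_1}(C)$ be the game in which two players build a sequence $r\in\omega^{\omega_1}$. Player I chooses $r(\xi)$ for even $\xi$, limit ordinals included, and Player II chooses $r(\xi)$ for odd $\xi$. Player I wins if and only if $r\in C$. We consider the following principle.
\begin{itemize}
\item[($\Det$)] $G_{\omega_1}(C)$ is determined for every $C$ that is ordinal definable from a real.
\end{itemize}
The length cannot be increased to $\omega_1+\omega$. By a well-known argument, the game in which Player I first lists an uncountable set of reals without a perfect subset, and the players then play the perfect set game for that set, is not determined. At length $\omega_1$, however, there is a consistency result.

\begin{thm}[Neeman \& Woodin {\cite{Nee04}}; see {\cite[Section 3]{Mul23}}]\label{NW}
Suppose that some iterable proper class model has a Woodin limit of Woodin cardinals that is countable in $V$. Then there is a model of $\ZFC+\Det$.\footnote{The version stated in \cite[Lemma 3.1]{Woo02} allows $\omega$-sequences of ordinals as parameters. We only consider real and ordinal parameters.}
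\end{thm}

Woodin's model has the form $L[A]$ with $A\subset\omega_1^{L[A]}$, so it satisfies $\CH$. Aguilera--Blue \cite{AB20} obtained a model of $\Det$ containing all reals, and they assume $\CH$ to do so. There are reasons to suspect that $\CH$ is not an accident here. Woodin \cite{Woo02} tied the determinacy of certain definable games of length $\omega_1$ to $\Sigma^2_2$ absoluteness. He also showed that a sentence deciding all $\Sigma^2_2$ sentences in $\Omega$-logic must imply $2^{\aleph_0}<2^{\aleph_1}$ in that logic, and conjectured that it must imply $\CH$.

In the negative direction, particular definable games can be made undetermined by forcing \cite{Woo02,Lar05}, and a strong forcing axiom refutes $\Det$.

\begin{thm}[Larson--Shelah \cite{LS08}]\label{LS}
Martin's Maximum implies that the stationary set splitting game, a definable game of length $\omega_1$, is not determined. The determinacy of this game is consistent with Martin's Axiom.
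\end{thm}

Two basic questions remain. Does $\Det$ imply $\CH$? If it does not, is it compatible with $\MA$? To our knowledge neither has been answered before. Our main theorems answer both in the negative.

\begin{thm}\label{mainA}
Suppose that there is a proper class of Woodin limits of Woodin cardinals. Then some generic extension has an inner model $M$ of $\ZFC+\GCH$ over which each of the following forces $\Det$:
\begin{enumerate}
\item adding $\lambda$ Cohen reals, for any cardinal $\lambda\geq\omega_2$ of $M$,
\item adding $\lambda$ random reals, for any cardinal $\lambda\geq\omega_2$ of $M$,
\item a finite support iteration that forces $\mathrm{add}(\mathcal{N})=2^{\aleph_0}=\aleph_2$.
\end{enumerate}
\end{thm}

Thus $\Det$ puts no bound on the continuum and does not imply $2^{\aleph_0}<2^{\aleph_1}$. It does not even imply that some entry of Cicho\'n's diagram is $\aleph_1$. Recall that a poset has \emph{property K} if every uncountable set of conditions has an uncountable pairwise compatible subset.

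\begin{thm}\label{mainB}
There is a game of length $\omega_1$ on natural numbers, definable over $H(\omega_2)$ without parameters, that is not determined if every ccc poset has property K. In particular, $\MA$ refutes $\Det$.
\end{thm}

The proof of Theorem \ref{mainA} resembles the way Gappo--M\"uller \cite[Section 3]{GM26} use model existence games, which go back to Friedman \cite{Fri71}. In their argument, the player facing a winning strategy lists an increasing chain of countable sets until the game closes off. The run then rebuilds a model that was fixed in advance, regardless of the other moves, and this defeats a minimal counterexample to determinacy. The proof of Theorem \ref{NW}, which follows Kechris--Solovay \cite{KS85}, also rebuilds a fixed model from the run.

A run of length $\omega_1$ cannot rebuild a model with $\aleph_2$ reals. We therefore list a chain of countable \emph{supports}, each chosen in response to the earlier rounds. The run rebuilds only an intermediate model, and that model depends on the opponent. But the fixed model is always a homogeneous extension of it by the same definable forcing, which is enough to decide the winner. A second difficulty is that the winning strategy has to act on generic reals. We handle this in a L\'evy collapse, using Solovay's uniformization argument \cite{Sol70}.

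Theorem \ref{mainB} combines the classical strategy stealing argument for ultrafilters with Todor\v{c}evi\'c's ultrafilter of a coherent tree \cite{Tod07}. The new point is to let the players build the tree together, in such a way that two copies of one strategy can be made to build the same tree.

Our large cardinal hypothesis is somewhat stronger than that of Theorem \ref{NW}, and we do not show that $\Det+\neg\CH$ is equiconsistent with $\Det$. Steel's work on definable strategies \cite{Ste08} may be relevant to this. We also leave open whether $\Det$ is consistent with $\mathfrak{p}>\aleph_1$ or with Suslin's Hypothesis.

\section{A ground model from local determinacy}\label{sec:ground}

We write $\R$ for $\omega^\omega$ and fix a standard coding of hereditarily countable sets by reals. For a sequence $\vec y$ of reals, $L[\vec y]$ is the least inner model of $\ZFC$ containing $\vec y$.

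\subsection{Local games}

The following games are Neeman's games ending at $\omega_1$ in $L$ of the play \cite[Chapter 7]{Nee04}.

\begin{dfn}
Let $\varphi$ be a formula with one free variable. In round $\alpha$ of the game $G_{\mathrm{loc}}(\varphi)$, the players produce a real $y_\alpha$ as follows:
\[
\begin{array}{c|ccccc}
\mathrm{I} & y_\alpha(0) & & y_\alpha(2) & & \cdots\\ \hline
\mathrm{II} & & y_\alpha(1) & & y_\alpha(3) & \cdots
\end{array}
\]
The game ends at the least $\gamma$ that is uncountable in $L[\langle y_\alpha\mid\alpha<\gamma\rangle]$. We then call $\vec y=\langle y_\alpha\mid\alpha<\gamma\rangle$ a \emph{complete run}. Player I wins it if and only if $L[\vec y]\models\varphi[\vec y]$.

\emph{Local determinacy} $(\LD)$ states that every real has a sharp and that $G_{\mathrm{loc}}(\varphi)$ is determined for every $\varphi$.
\end{dfn}

The next theorem is our only use of large cardinals beyond standard facts.

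\begin{thm}[Neeman \& Woodin {\cite[Theorem 2.2]{Woo02}}]\label{clopen}
Suppose that there is a proper class of Woodin limits of Woodin cardinals. Let $Y$ and $Z$ be disjoint subsets of $2^{<\omega_1}$ whose sets of codes are universally Baire, and suppose that every element of $2^{\omega_1}$ has an initial segment in $Y\cup Z$. Then the game of length $\omega_1$ that Player I wins when $Y$ is reached before $Z$ is determined.
\end{thm}

\begin{cor}\label{LDall}
If there is a proper class of Woodin limits of Woodin cardinals, then $\LD$ holds in every set generic extension.
\end{cor}

\begin{proof}
The hypothesis is preserved by set forcing, so it suffices to prove $\LD$. Every set has a sharp and every projective set is universally Baire. Given an $\omega_1$-sequence $\vec y$ of reals, a countable hull of $\vec y^{\,\sharp}$ yields $\gamma<\omega_1$ that is uncountable in $L[\vec y\uphar\gamma]$. So all complete runs are countable. Whether a real codes a complete run, and who wins that run, can be read off its sharp, so these properties are projective. Since integer moves can be simulated by blocks of binary moves, Theorem \ref{clopen} applies.
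\end{proof}

Until the end of Section \ref{sec:ext}, we assume only the following consequence of Corollary \ref{LDall}:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.85\textwidth}{$\kappa$ is a Mahlo cardinal, and $\LD$ holds in every generic extension of $V$ by a poset of size at most $\kappa$.}
\end{equation}
Let $G\subset\Col(\omega,{<}\kappa)$ be $V$-generic and set
\[
U=V[G],\qquad W=V(\R^U).
\]
We work in $U$. Every real has a sharp, and every countable sequence of reals lies in $W$. Every element of $W$ is definable from a real and an element of $V$, using a predicate for $V$.

\subsection{Plans}

A winning strategy need not have any regularity properties. We replace it by a relation in $W$, at the cost of giving its user some choices and a memory.

Fix one of the players. We regard each real $m$ as coding a pair, consisting of a strategy $s_m$ for that player in a single round and one further real, the \emph{memory} of $m$. A \emph{record} is a countable sequence $h=\langle(m_\alpha,y_\alpha)\mid\alpha<\beta\rangle$ of pairs of reals. Its \emph{run} is $\langle y_\alpha\mid\alpha<\beta\rangle$.

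\begin{dfn}
A \emph{plan} is a set $\Pi$ of pairs $(h,m)$, with $h$ a record and $m$ a real, such that every record is in the domain of $\Pi$. A record $h$ as above \emph{follows} $\Pi$ if for all $\alpha<\beta$, we have $(h\uphar\alpha,m_\alpha)\in\Pi$ and $y_\alpha$ is consistent with $s_{m_\alpha}$. The plan is \emph{winning} in $G_{\mathrm{loc}}(\varphi)$ if the given player wins every complete run that is the run of a record following $\Pi$.
\end{dfn}

\begin{lem}\label{plans}
For every $\varphi$, one of the players has a winning plan $\Pi\in W$ in $G_{\mathrm{loc}}(\varphi)$.
\end{lem}

\begin{proof}
Let $\mathbb{H}=\Col(\omega_1,\R)\in W$ and let $H\subset\mathbb{H}$ be $U$-generic. Each set in $W$ is a surjective image of $X\times\R$ for some $X\in V$, and $H$ well-orders $\R$. Hence $W[H]\models\ZFC$. This model lies between $V$ and $U[H]$, and $U[H]$ is an extension of $V$ by a poset of size $\kappa$. By the intermediate model theorem and \eqref{star}, $W[H]\models\LD$. So there are a player $J$, a name $\dot\tau\in W$ and a condition $q^*$ forcing over $W$ that $\dot\tau$ is a winning strategy for $J$ in $G_{\mathrm{loc}}(\varphi)$. We take $\dot\tau$ to be defined at all countable positions.

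We read the memory of $m$ as a code for a condition $q_m\in\mathbb{H}$. Let $h=\langle(m_\alpha,y_\alpha)\mid\alpha<\beta\rangle$ be a record. Say that $m$ is \emph{correct for $h$} if
\begin{itemize}
\item $q_m$ extends $q^*$ and every $q_{m_\alpha}$, and
\item $q_m$ forces that, after the run of $h$, the strategy $\dot\tau$ plays the next round as $s_m$ does.
\end{itemize}
Say that $h$ is \emph{correct} if each $m_\alpha$ is correct for $h\uphar\alpha$ and each $y_\alpha$ is consistent with $s_{m_\alpha}$.

If $h$ is correct, the conditions $q_{m_\alpha}$ form a countable descending sequence. They have a lower bound that decides the countably many values of $\dot\tau$ in the next round, so some $m$ is correct for $h$. Thus
\[
\Pi=\{(h,m)\mid h\text{ is not correct, or }m\text{ is correct for }h\}
\]
is a plan, and $\Pi\in W$. By induction on length, a record that follows $\Pi$ is correct. If its run $\vec y$ is complete, then a lower bound of its conditions forces that $\vec y$ is played according to $\dot\tau$, and hence won by $J$. The winner of $\vec y$ depends only on $L[\vec y]$, so $J$ wins $\vec y$.
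\end{proof}

For each $\varphi$, fix such a plan $\Pi_\varphi$ and let
\[
R_\varphi=\{(x,m)\in\R^2\mid\text{if $x$ codes a record $h$, then }(h,m)\in\Pi_\varphi\}.
\]
This is a relation in $W$ with domain $\R$.

\subsection{The ground model}

\begin{dfn}\label{dfn:capture}
Let $R\subset\R^2$. A pair $(K,D)$ \emph{captures} $R$ if $K$ is a countable transitive model of $\ZFC$, $D\subset K$, and the following hold:
\begin{enumerate}
\item If $(\mathbb{P},\dot x,\dot y)\in D$ and $g\subset\mathbb{P}$ is $K$-generic, then $(\dot x^g,\dot y^g)\in R$.
\item For every poset $\mathbb{P}\in K$ and every $\mathbb{P}$-name $\dot x\in K$ for a real, there are a poset $\mathbb{Q}\in K$ and a $\mathbb{P}\times\mathbb{Q}$-name $\dot y$ such that $(\mathbb{P}\times\mathbb{Q},\dot x,\dot y)\in D$.
\end{enumerate}
\end{dfn}

The next lemma is a form of Solovay's uniformization theorem \cite{Sol70}.

\begin{lem}\label{capture}
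Let $R\in W$ be a relation on $\R$ with domain $\R$, and let $a\in\R$. Then some pair $(K,D)$ with $a\in K$ captures $R$.
\end{lem}

\begin{proof}
Choose a real $b$ such that $a\in V':=V[b]$ and $R$ is defined in $U$ by a formula $\rho$ with parameters in $V'$ and a predicate for $V$. The cardinal $\kappa$ is Mahlo in $V'$. By Solovay's factor lemma, $U$ is a $\Col(\omega,{<}\kappa)$-generic extension of $V'$, and also of $V'[g]$ whenever $g\in U$ is $V'$-generic for a poset in $V'_\kappa$.

In $V'$, let $D^*$ be the set of triples $(\mathbb{P},\dot x,\dot y)\in V'_\kappa$ such that $\dot x,\dot y$ are $\mathbb{P}$-names for reals and $\mathbb{P}$ forces that $\Col(\omega,{<}\kappa)$ forces $\rho(\dot x,\dot y)$. For such a triple and any $V'$-generic $g\subset\mathbb{P}$ in $U$, the factor lemma gives $(\dot x^g,\dot y^g)\in R$.

Now let $\mathbb{P}\in V'_\kappa$ and let $\dot x\in V'_\kappa$ be a $\mathbb{P}$-name for a real. By homogeneity, $\Col(\omega,{<}\kappa)$ forces over $V'$ that for every real $x$ there is a real $y$ with $\rho(x,y)$. So does the equivalent poset $\mathbb{P}\times\Col(\omega,{<}\kappa)$. Take a nice name $\dot y$ for a witness for $\dot x$. By the $\kappa$-cc, it is a $\mathbb{P}\times\Col(\omega,{<}\mu)$-name for some $\mu<\kappa$. The rest of the collapse is equivalent to $\Col(\omega,{<}\kappa)$, so
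\[
(\mathbb{P}\times\Col(\omega,{<}\mu),\dot x,\dot y)\in D^*.
\]
Since $\kappa$ is Mahlo in $V'$, there is $\theta<\kappa$, inaccessible in $V'$, such that $V'_\theta$ is closed under a choice of $(\mu,\dot y)$ as a function of $(\mathbb{P},\dot x)$. Let $K=V'_\theta$ and $D=D^*\cap K$. Then $K$ is countable in $U$, and a $K$-generic filter on a poset in $K$ is $V'$-generic. So $(K,D)$ captures $R$.
\end{proof}

\begin{prop}\label{ground}
There are $\gamma<\omega_1$ and a sequence of reals $\vec a=\langle a_\alpha\mid\alpha<\gamma\rangle$ such that $M=L[\vec a]$ has the following properties:
\begin{enumerate}
\item $\gamma=\omega_1^M$, and every $\alpha<\gamma$ is countable in $L[\vec a\uphar\alpha]$.
\item For every $\varphi$, there is a set $\mathcal{K}_\varphi\in M$ of pairs capturing $R_\varphi$ such that each of these pairs is hereditarily countable in $M$, and each real of $M$ belongs to $K$ for some $(K,D)\in\mathcal{K}_\varphi$.
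\end{enumerate}
\end{prop}

\begin{proof}
We choose $a_\alpha$ by recursion on $\alpha<\omega_1=\kappa$. The model $L[\langle a_\beta\mid\beta<\alpha\rangle]$ has countably many reals. For each of these reals $a$ and each $\varphi$, use Lemma \ref{capture} to pick a pair $(K,D)$ capturing $R_\varphi$ with $a\in K$. Let $a_\alpha$ code a list of all these pairs, each labelled by its formula.

Since $\kappa$ is Mahlo in $V$ and the collapse is $\kappa$-cc, there is a $V$-inaccessible $\delta<\kappa$ such that $\langle a_\alpha\mid\alpha<\delta\rangle\in V[G\uphar\delta]$. This $\delta$ is uncountable in $V[G\uphar\delta]$. So there is a least $\gamma<\omega_1$ that is uncountable in $L[\langle a_\alpha\mid\alpha<\gamma\rangle]$. Let $\vec a=\langle a_\alpha\mid\alpha<\gamma\rangle$. Then (1) holds by minimality.

Let $\mathcal{K}_\varphi$ be the set of pairs with label $\varphi$ listed by the reals in $\vec a$. By condensation, each real of $M$ lies in $L[\vec a\uphar\alpha]$ for some $\alpha<\gamma$, so it was considered at stage $\alpha$. This gives (2).
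\end{proof}

Fix $\gamma$, $\vec a$ and $M$ as in the proposition. Since $\vec a$ is coded by a subset of $\omega_1^M$, the model $M$ satisfies $\GCH$.

\section{Determinacy in generic extensions of the ground model}\label{sec:ext}

\subsection{The forcing notions}

We treat three families of posets $\F\in\{\mathbb{C},\mathbb{B},\mathbb{S}\}$ at once.
\begin{itemize}
\item $\mathbb{C}_\lambda$ adds $\lambda$ Cohen reals.
\item $\mathbb{B}_\lambda$ is the measure algebra adding $\lambda$ random reals.
\item $\mathbb{S}_\lambda$ is the finite support iteration of length $\lambda$ in which every iterand is the finite support product of $\omega$ copies of localization forcing (see \cite[Chapter 3]{BJ95}).
\end{itemize}
The iterand of $\mathbb{S}_\lambda$ is a $\sigma$-linked Suslin forcing whose generic filter is determined by a real. Over a model of $\GCH$, the poset $\mathbb{S}_{\omega_2}$ forces $\mathrm{add}(\mathcal{N})=2^{\aleph_0}=\aleph_2$. In all three cases, we identify a generic filter with its sequence of generic reals $\vec c=\langle c_\xi\mid\xi<\lambda\rangle$.

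A cardinal $\lambda$ is \emph{allowed} for $\mathbb{C}$ and for $\mathbb{B}$ if $\lambda\geq\omega_2$. The only cardinal allowed for $\mathbb{S}$ is $\omega_2$. A set $Y\subset\lambda$ is \emph{suitable} over a model if it belongs to that model, has size $\aleph_1$ there, and is an ordinal in the case $\F=\mathbb{S}$. We collect the standard facts that we need.

\begin{lem}\label{facts}
Let $M'$ be a transitive model of $\ZFC$, let $\lambda$ be allowed for $\F$ in $M'$, and let $N=M'[\vec c\,]$ be an $\F_\lambda$-generic extension.
\begin{enumerate}
\item In $M'$, the poset $\F_\lambda$ is weakly homogeneous and has property K.
\item If $Y$ is suitable over $M'$, then $N$ is an $\F_\lambda$-generic extension of $M'[\vec c\uphar Y]$. For allowed $\mu$, every $\F_\mu$-generic extension of $M'[\vec c\uphar Y]$ is an $\F_\mu$-generic extension of $M'$.
\item Every real of $N$ lies in $M'[\vec c\uphar Y]$ for some countable $Y\in M'$.
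\item For every real $x\in N$ there is a real $a\in M'$ with the following property. If $K$ is a transitive model of $\ZFC$ that is a countable set in $M'$ and $a\in K$, then $x\in K[g]$ for some $g\in N$ that is $K$-generic for a poset in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\mathbb{C}$ and $\mathbb{B}$, (1) is classical and (2) follows from the product lemma and Fubini's theorem, because $\lambda\setminus Y$ has size $\lambda$ and $\aleph_1+\mu=\mu$.

For $\mathbb{S}$, (2) is the factorization of a finite support iteration of a definable forcing, and such an iteration has property K when its iterands are $\sigma$-linked. To see homogeneity, note that for densely many $p$ there is $n$ such that every coordinate of $p$ is forced to be trivial outside the first $n$ copies of localization forcing. Let $p$ and $q$ be two such conditions, with a common $n$. Exchanging the first $n$ copies with the next $n$ copies at every coordinate induces an automorphism, and it moves $p$ to a condition compatible with $q$.

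For (3) and (4), we use the following facts. They are classical for $\mathbb{C}$ and $\mathbb{B}$. For $\mathbb{S}$, they belong to the theory of iterated Suslin ccc forcing of Judah--Shelah \cite{JS88}; see also \cite[Section 3.6]{BJ95}.
\begin{itemize}
\item Every real of $N$ has the form $f(\vec c\circ\iota)$, where $f$ is a Borel function coded in $M'$ and $\iota\colon\beta\to Y$ is the increasing enumeration of a countable set $Y\in M'$.
\item Such a sequence $\vec c\circ\iota$ is $\F_\beta$-generic over $M'$, and over every transitive model $K\in M'$ of $\ZFC$ in which $\beta$ is countable.
\end{itemize}
Now (3) is immediate. For (4), let $a$ code $\beta$ and $f$.
\end{proof}

We also need the well-known approximation property of these posets (cf.\ \cite{Ung15}).

\begin{lem}\label{approx}
Let $N$ be a generic extension of $M'$ by a poset with property K. Let $X\in N$ be a subset of some $Z\in M'$, and suppose that $X\cap A\in M'$ for every $A$ that is countable in $M'$. Then $X\in M'$.
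\end{lem}

\begin{proof}
Work in $M'$, and suppose that $p$ forces $\dot X\subset Z$ to be a counterexample. By recursion on $\alpha<\omega_1$, choose $z_\alpha\in Z$ and $p_\alpha,q_\alpha\leq p$ that decide $\dot X\cap\{z_\beta\mid\beta<\alpha\}$ in the same way, with $p_\alpha\Vdash z_\alpha\in\dot X$ and $q_\alpha\Vdash z_\alpha\notin\dot X$. This is possible because some extension of $p$ decides that intersection, while none decides $\dot X$. Applying property K twice, we find $\alpha<\beta$ such that $p_\alpha$ is compatible with $p_\beta$ and $q_\alpha$ is compatible with $q_\beta$. But $p_\beta$ and $q_\beta$ decide ``$z_\alpha\in\dot X$'' in the same way, a contradiction.
\end{proof}

\subsection{The auxiliary game}

In any model of $\ZFC$, call a real $z$ \emph{bad} if $G_{\omega_1}(C)$ is undetermined for some $C$ that is ordinal definable from $z$. In that case, let $C_z$ be the least such $C$ in the canonical well-order of the sets ordinal definable from $z$. So $\Det$ fails if and only if there is a bad real.

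Fix a recursive bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$. We read a complete run $\vec y$ of a local game as follows.
\begin{itemize}
\item In \textsc{Round 0}, Player I plays the real $z=\langle y_0(2i)\mid i<\omega\rangle$. The moves of Player II are ignored.
\item In \textsc{Round $1+\alpha$}, we write $y_{1+\alpha}(n)=\langle r(\omega\cdot\alpha+n),d_\alpha(n)\rangle$. The \emph{side real} of Player I in this round is $\langle d_\alpha(2i)\mid i<\omega\rangle$, and that of Player II is $\langle d_\alpha(2i+1)\mid i<\omega\rangle$.
\end{itemize}
From the point of view of $L[\vec y]$, the sequence $r$ is a run of a game of length $\omega_1$. Let $\varphi_\F(\vec y)$ be the following statement:
\begin{quote}
There is an allowed $\lambda$ such that $\F_\lambda$ forces $\neg\Det$, and for the least such $\lambda$, the poset $\F_\lambda$ forces that $z$ is bad and $r\in C_z$.
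\end{quote}

\subsection{Main argument}

By Corollary \ref{LDall}, the next theorem implies Theorem \ref{mainA}.

\begin{thm}\label{target}
Assume \eqref{star} and let $M$ be as in Proposition \ref{ground}. For each $\F\in\{\mathbb{C},\mathbb{B},\mathbb{S}\}$ and each $\lambda$ allowed for $\F$ in $M$, the poset $\F_\lambda$ forces $\Det$ over $M$.
\end{thm}

\begin{proof}
Fix $\F$ and suppose that $\lambda$ is the least counterexample. By homogeneity, $\F_\lambda$ forces $\neg\Det$ over $M$. Let $w$ be a real coding $\vec a$. The $M$-cardinality of the power set of $\F_\lambda$ is definable in $L[w]$ from $w$, and $w^\sharp$ exists, so this ordinal is countable in $U$. Hence there is in $U$ a sequence $\vec c$ that is $\F_\lambda$-generic over $M$. Let
\[
N=M[\vec c\,].
\]
Then $\omega_1^N=\gamma$, and $N$ has a bad real. Let $\Pi=\Pi_{\varphi_\F}$, and let $J$ be the player for whom $\Pi$ is winning. Our first claim says that $N$ can follow this plan.

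\begin{claim}\label{follow}
There is a function $F\in N$ such that $(h,F(h))\in\Pi$ for every record $h$ that is countable in $N$.
\end{claim}

\begin{proof}
In $N$, let $R_0$ be the set of all pairs $(\dot x^g,\dot y^g)$ such that for some $(K,D)\in\mathcal{K}_{\varphi_\F}$ and some $\mathbb{P}$, we have $(\mathbb{P},\dot x,\dot y)\in D$ and $g\subset\mathbb{P}$ is $K$-generic. By Definition \ref{dfn:capture}(1), $R_0\subset R_{\varphi_\F}$.

Let $x\in N$ be a real. Take $a$ as in Lemma \ref{facts}(4), and $(K,D)\in\mathcal{K}_{\varphi_\F}$ with $a\in K$. Then $x=\dot x^{g_0}$, where $\dot x\in K$ is a $\mathbb{P}$-name for a real and $g_0\in N$ is $K$-generic for $\mathbb{P}$. Choose $\mathbb{Q}$ and $\dot y$ as in Definition \ref{dfn:capture}(2). Since $K[g_0]$ is countable in $N$, some $g_1\in N$ is $K[g_0]$-generic for $\mathbb{Q}$. The filter $g_0\times g_1$ witnesses that $x\in\dom(R_0)$.

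Using choice in $N$, we can therefore pick for each $h$ a code $x$ for $h$ and a real $F(h)$ with $(x,F(h))\in R_0$.
\end{proof}

The next claim tells us which side reals to play against the plan.

\begin{claim}\label{feed}
There is a function $\Psi\in N$, assigning a real to each countable sequence of reals in $N$, with the following property. Let $\vec y\in N$ be a sequence of reals of length $\gamma$. Suppose that for one of the players, that player's side real in round $\alpha$ is $\Psi(\vec y\uphar\alpha)$ whenever $0<\alpha<\gamma$. Then $\vec y$ is a complete run, and $L[\vec y]=M[\vec c\uphar Y]$ for some $Y$ that is suitable over $M$.
\end{claim}

\begin{proof}
We work in $N$. For each $0<\eta<\omega_2$, fix a surjection $f_\eta\colon\omega_1\to\eta$. By recursion on length, we assign a countable subset of $\lambda$ to every countable sequence of reals. Writing $Y_\alpha$ for the set assigned to $\vec y\uphar\alpha$, we require the following.
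\begin{enumerate}
\item[(a)] $\alpha\cup\bigcup_{\beta<\alpha}Y_\beta\subset Y_\alpha$.
\item[(b)] If $\F\in\{\mathbb{C},\mathbb{B}\}$, then $Y_\alpha\in M$ and $\vec y\uphar\alpha\in M[\vec c\uphar Y_\alpha]$.
\item[(c)] If $\F=\mathbb{S}$, then $\vec y\uphar\alpha\in M[\vec c\uphar\eta]$ for some $\eta\in Y_\alpha$, and $f_\zeta[\alpha]\subset Y_\alpha$ for all nonzero $\zeta\in\bigcup_{\beta<\alpha}Y_\beta$.
\end{enumerate}
These requirements can be met by Lemma \ref{facts}(3), because the ccc ensures that every countable subset of $\lambda$ is covered by a countable set in $M$. Let $\iota_\alpha\colon\otp(Y_\alpha)\to Y_\alpha$ be the increasing enumeration. Let $\Psi(\vec y\uphar\alpha)$ be a real coding the hereditarily countable objects
\[
\vec a\uphar\alpha,\qquad \vec c\circ\iota_\alpha,\qquad \langle\iota_\alpha^{-1}\circ\iota_\beta\mid\beta<\alpha\rangle.
\]

Now let $\vec y$ be as in the claim. For each limit $\delta\leq\gamma$, the side reals show that $\vec a\uphar\delta\in L[\vec y\uphar\delta]$. So by Proposition \ref{ground}(1), each $\alpha<\gamma$ is countable in $L[\vec y\uphar\alpha]$. On the other hand, $\gamma$ is uncountable in $L[\vec y]\subset N$. Thus $\vec y$ is a complete run, and $M\subset L[\vec y]$.

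Let $Y=\bigcup_{\alpha<\gamma}Y_\alpha$. By (a), it has size $\aleph_1$. If $\F=\mathbb{S}$, then (c) gives $\zeta=f_\zeta[\omega_1]\subset Y$ for every nonzero $\zeta\in Y$, so $Y$ is an ordinal. Suppose that $\F\in\{\mathbb{C},\mathbb{B}\}$, and let $A$ be countable in $M$. The chain of the $Y_\alpha$ has length $\omega_1$, so $Y\cap A=Y_\alpha\cap A\in M$ for some $\alpha$. By Lemma \ref{approx}, $Y\in M$. In all cases, $Y$ is suitable over $M$.

Let $\iota\in M$ be the increasing enumeration of $Y$. The model $L[\vec y]$ contains the directed system of the ordinals $\otp(Y_\alpha)$, for $0<\alpha<\gamma$, with the maps $\iota_\alpha^{-1}\circ\iota_\beta$ and the labellings $\vec c\circ\iota_\alpha$. The transitive direct limit of this system is $\otp(Y)$ with the labelling $\vec c\circ\iota$. Hence $\vec c\uphar Y\in L[\vec y]$, and so $M[\vec c\uphar Y]\subset L[\vec y]$.

Conversely, by (b) and (c), every proper initial segment of $\vec y$ belongs to $M[\vec c\uphar Y]$. By Lemma \ref{facts}(1) and (2), $N$ is an extension of $M[\vec c\uphar Y]$ by a poset with property K. Viewing $\vec y$ as a subset of $\gamma\times\omega\times\omega$, we conclude from Lemma \ref{approx} that $\vec y\in M[\vec c\uphar Y]$.
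\end{proof}

Although $L[\vec y]$ varies with $\vec y$, the winner is always computed in $N$.

\begin{claim}\label{winner}
Let $\vec y$ be as in Claim \ref{feed}, and let $z$ and $r$ be read from $\vec y$. Then Player I wins $\vec y$ in $G_{\mathrm{loc}}(\varphi_\F)$ if and only if $N\models$ ``$z$ is bad and $r\in C_z$.''
\end{claim}

\begin{proof}
We apply Lemma \ref{facts}(2) to $L[\vec y]=M[\vec c\uphar Y]$. If $\mu<\lambda$ is allowed, then every $\F_\mu$-generic extension of $L[\vec y]$ is one of $M$, so it satisfies $\Det$ by the minimality of $\lambda$. Also, $N$ is an $\F_\lambda$-generic extension of $L[\vec y]$. By homogeneity, a statement about elements of $L[\vec y]$ holds in $N$ if and only if $\F_\lambda$ forces it over $L[\vec y]$. So $\lambda$ is the cardinal to which $\varphi_\F$ refers in $L[\vec y]$, and the claim follows.
\end{proof}

Working in $N$, we now define a real $z$ and a strategy $\Sigma$ for Player $J$ in games of length $\omega_1$. Along with a run $r$, the strategy builds a record $h=\langle(m_\alpha,y_\alpha)\mid\alpha<\omega_1\rangle$ with run $\vec y$.

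Let $m_0=F(\emptyset)$. If $J=\mathrm{I}$, let $y_0$ be the result of playing zeros against $s_{m_0}$, and let $z$ be the real that Player I produces. If $J=\mathrm{II}$, choose a bad real $z$ and let $y_0$ be the result of playing $z$ against $s_{m_0}$. In both cases, $z$ is fixed before $r$ begins.

Suppose that $r\uphar(\omega\cdot\alpha)$ and $h\uphar(1+\alpha)$ have been built. Let
\[
m_{1+\alpha}=F(h\uphar(1+\alpha)),\qquad d=\Psi(\vec y\uphar(1+\alpha)).
\]
During the next $\omega$ moves, Player $J$ simulates round $1+\alpha$ of the local game. When the opponent's $i$-th move in this block is $k$, Player $J$ passes $\langle k,d(i)\rangle$ to $s_{m_{1+\alpha}}$. When $s_{m_{1+\alpha}}$ plays $\langle k',l\rangle$, Player $J$ plays $k'$. This produces $y_{1+\alpha}$ and completes the definition of $\Sigma$.

Let $r\in N$ be any run according to $\Sigma$. The associated $h\in N$ has length $\gamma$, which is countable in $U$. So $h$ is a record in $U$, and it follows $\Pi$ by Claim \ref{follow}. By Claim \ref{feed}, its run $\vec y$ is complete. Hence Player $J$ wins $\vec y$. We now apply Claim \ref{winner}.

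\smallskip
\noindent\textbf{Case 1: $J=\mathrm{I}$.} In $N$, the real $z$ is bad and every run according to $\Sigma$ is in $C_z$. So $\Sigma$ is winning for Player I in $G_{\omega_1}(C_z)$.

\smallskip
\noindent\textbf{Case 2: $J=\mathrm{II}$.} We chose $z$ to be bad in $N$, so no run in $N$ according to $\Sigma$ is in $C_z$. Thus $\Sigma$ is winning for Player II in $G_{\omega_1}(C_z)$.

\smallskip
In either case $G_{\omega_1}(C_z)$ is determined in $N$, contrary to the definition of $C_z$. This proves Theorem \ref{target}.
\end{proof}

\section{An undetermined game from Martin's Axiom}

In this section we work in $\ZFC$ and prove Theorem \ref{mainB}. Limit ordinals are nonzero. For functions or sets, $=^*$ denotes equality up to finitely many exceptions.

\subsection{The ultrafilter of a coherent tree}

A \emph{coherent sequence} is a sequence $\vec e=\langle e_\delta\mid\delta<\omega_1\text{ limit}\rangle$ of finite-to-one functions $e_\delta\colon\delta\to\omega$ such that $e_\delta\uphar\beta=^*e_\beta$ for all limit $\beta<\delta$. Its tree is
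\[
T=\{t\in\omega^{<\omega_1}\mid t\uphar\delta=^*e_\delta\text{ for all limit }\delta\leq\dom(t)\}.
\]
The nodes of $T$ are finite-to-one, so $T$ has no uncountable chain. Two nodes of the same length differ finitely, so the levels are countable. Note that $T$ depends only on the $=^*$-classes of the functions $e_\delta$.

For incomparable $s,t\in T$, let $\Delta(s,t)$ be the least ordinal at which they differ, and let
\[
\val(s,t)=\min\{s(\Delta(s,t)),\,t(\Delta(s,t))\}.
\]

\begin{dfn}
A set $B\subset\omega$ is \emph{$T$-large} if there is an uncountable antichain $X\subset T$ such that $\val(s,t)\in B$ for all distinct $s,t\in X$.
\end{dfn}

This is a projection to $\omega$ of Todor\v{c}evi\'c's filter of a coherent tree \cite{Tod07}, and the next two lemmas follow his argument.

\begin{lem}\label{press}
Let $n\geq1$ and $k<\omega$. For each limit $\delta<\omega_1$, let $s^0_\delta,\dots,s^{n-1}_\delta\in T$ have length at least $\delta$, and write $t_\delta=s^0_\delta\uphar\delta$. Then there are an uncountable set $S$ of limit ordinals and nodes $u_0,\dots,u_{n-1}\in T$ of a common length such that:
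\begin{enumerate}
\item $u_i\subset s^i_\delta$ for all $\delta\in S$ and $i<n$.
\item If $\beta<\delta$ are in $S$, the nodes $t_\beta,t_\delta$ are incomparable, and $u_i=u_j$, then $s^i_\beta$ and $s^j_\delta$ are incomparable and
\[
\val(s^i_\beta,s^j_\delta)=\val(t_\beta,t_\delta)>k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For each $\delta$, there are only finitely many $\eta<\delta$ such that $t_\delta(\eta)\leq k$ or $s^i_\delta(\eta)\neq t_\delta(\eta)$ for some $i$. By Fodor's lemma, there are a stationary $S$ and $\xi<\min S$ such that all these $\eta$ are below $\xi$ whenever $\delta\in S$. As levels are countable, we may assume that $s^i_\delta\uphar\xi$ has a constant value $u_i$ on $S$ for each $i$.

In the situation of (2), we have $\xi\leq\Delta(t_\beta,t_\delta)<\beta$. The nodes $s^i_\beta$ and $s^j_\delta$ agree below $\xi$, and on $[\xi,\beta)$ they agree with $t_\beta$ and $t_\delta$ respectively. So they first differ at $\Delta(t_\beta,t_\delta)$, where they take the same values as $t_\beta$ and $t_\delta$. These values exceed $k$.
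\end{proof}

\begin{lem}\label{ultra}
Let $T$ be the tree of a coherent sequence.
\begin{enumerate}
\item Any two $T$-large sets have infinite intersection.
\item If every ccc poset has property K, then for every $B\subset\omega$, either $B$ or $\omega\setminus B$ is $T$-large.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $X_0$ and $X_1$ witness that $B_0$ and $B_1$ are $T$-large, and let $k<\omega$. Choose $s^i_\delta\in X_i$ of length at least $\delta$ and apply Lemma \ref{press}. The set $\{t_\delta\mid\delta\in S\}$ is not a chain, so there are $\beta<\delta$ in $S$ with $t_\beta,t_\delta$ incomparable. Then $\val(t_\beta,t_\delta)=\val(s^i_\beta,s^i_\delta)\in B_i$ for both $i<2$, and this number exceeds $k$.

For (2), note first that every uncountable $Z\subset T$ contains an uncountable antichain. Otherwise $Z$, ordered by reverse inclusion, would be ccc, and property K would give an uncountable chain.

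Suppose that $\omega\setminus B$ is not $T$-large. Let $\mathbb{P}$ be the poset of finite antichains $p\subset T$ such that $\val(s,t)\in B$ for all distinct $s,t\in p$, ordered by reverse inclusion. We show that $\mathbb{P}$ is ccc.

Given uncountably many conditions, we may assume that they form a $\Delta$-system with root $\rho$ and all have size $|\rho|+n$, where $n\geq1$. Since levels are countable, we can pick distinct conditions $p_\delta=\rho\cup\{s^0_\delta,\dots,s^{n-1}_\delta\}$ among them such that each $s^i_\delta$ has length at least $\delta$. Apply Lemma \ref{press}, and shrink $S$ so that $\{t_\delta\mid\delta\in S\}$ is an uncountable antichain. Since $\omega\setminus B$ is not $T$-large, there are $\beta<\delta$ in $S$ with $\val(t_\beta,t_\delta)\in B$. Let $i,j<n$.
\begin{itemize}
\item If $u_i=u_j$, then $s^i_\beta,s^j_\delta$ are incomparable and $\val(s^i_\beta,s^j_\delta)=\val(t_\beta,t_\delta)\in B$.
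\item If $u_i\neq u_j$, then $s^i_\beta,s^j_\delta$ are incomparable and
\[
\val(s^i_\beta,s^j_\delta)=\val(u_i,u_j)=\val(s^i_\delta,s^j_\delta)\in B.
\]
\end{itemize}
Hence $p_\beta\cup p_\delta\in\mathbb{P}$, and $\mathbb{P}$ is ccc.

By property K, there is an uncountable $X\subset T$ such that the conditions $\{s\}$ for $s\in X$ are pairwise compatible. This $X$ witnesses that $B$ is $T$-large.
\end{proof}

\subsection{The game}

Let $\delta$ be a limit ordinal and suppose that $\langle e_\beta\mid\beta<\delta\text{ limit}\rangle$ is coherent. This determines the set $T_{<\delta}$ of nodes of length less than $\delta$. Let $\mathbb{T}_\delta=T_{<\delta}\times\omega$, where $(t',k')\leq(t,k)$ if and only if
\[
t'\supseteq t,\qquad k'\geq k,\qquad\text{and}\qquad t'(\eta)\geq k\text{ for all }\eta\in\dom(t')\setminus\dom(t).
\]
Every condition $(t,k)$ has extensions of every length $\beta\in[\dom(t),\delta)$. To see this, take any node of length $\beta$, replace its restriction to $\dom(t)$ by $t$, and raise its finitely many later values below $k$ to $k$. Only finitely many values have changed, so the result is a node.

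We define a game $G^*$ with $\omega_1$ rounds. Each round has $\omega$ moves, and Player I moves first in it.
\begin{itemize}
\item In \textsc{Round 0}, the players alternate playing finite binary strings, each properly extending the previous one. The union is the characteristic function of a set $B\subset\omega$.
\item In \textsc{Round $\alpha$}, for $\alpha>0$, let $\delta=\omega\cdot\alpha$. The players alternate playing the terms of a descending sequence $\langle(t_n,k_n)\mid n<\omega\rangle$ in $\mathbb{T}_\delta$. If the lengths of the $t_n$ are cofinal in $\delta$ and the $k_n$ are unbounded, we set $e_\delta=\bigcup_n t_n$. Otherwise the game stops and Player I loses.
\end{itemize}
The function $e_\delta$ is finite-to-one and coheres with the earlier ones, so the game can continue. A player who makes an illegal move loses at once. If all rounds are completed, we obtain the tree $T$ of a coherent sequence, and Player I wins if and only if $B$ is $T$-large.

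Each move of $G^*$ is coded by a real, and a real can be played in a block of $\omega$ integer moves in which the other player's integers are ignored. This turns $G^*$ into a game $G_{\omega_1}(C)$ with $C$ definable over $H(\omega_2)$ without parameters. A winning strategy in $G_{\omega_1}(C)$ yields one in $G^*$ for the same player.

\begin{lem}\label{boards}
Suppose that $\Sigma$ is a winning strategy in $G^*$ for either player. Then there are two runs according to $\Sigma$ in which all rounds are completed, which produce the same tree, and whose sets $B$ and $B'$ satisfy $B'=^*\omega\setminus B$.
\end{lem}

\begin{proof}
We play against $\Sigma$ on two boards, one round at a time. Our moves will be legal, so those of $\Sigma$ will be legal too. Inductively, the functions $e_\beta$ and $e'_\beta$ built so far on the two boards satisfy $e_\beta=^*e'_\beta$. So in the current round both boards use the same poset: finite binary strings in round $0$, and $\mathbb{T}_\delta$ later.

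If $\Sigma$ belongs to Player I, let $p$ and $p'$ be its first moves of the round on the two boards. Otherwise, let both be the trivial condition. We choose $q\leq p$, $q'\leq p'$ and an isomorphism $\pi$ from the conditions below $q$ onto the conditions below $q'$.
\begin{itemize}
\item In round $0$, let $q$ and $q'$ be proper extensions of the same length. Let $\pi$ replace the initial segment $q$ by $q'$ and flip all later bits.
\item In a later round, let $q=(u,k)$ and $q'=(u',k)$, where $u$ and $u'$ have the same length. Let $\pi$ replace the initial segment $u$ by $u'$ and change nothing else. Since $u=^*u'$, this sends nodes to nodes.
\end{itemize}
We now build a descending sequence $\langle w_n\mid n<\omega\rangle$ below $q$. On the first board we play $w_0$, and $\Sigma$ answers $w_1$. On the second board we play $\pi(w_2)$, and $\Sigma$ answers with a condition of the form $\pi(w_3)$. We return to the first board and play $w_4$, and so on:
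\[
\begin{array}{c|ccccccc}
\text{first board} & w_0 & w_1 & & & w_4 & w_5 & \cdots\\ \hline
\text{second board} & & & \pi(w_2) & \pi(w_3) & & & \cdots
\end{array}
\]
We are free to choose each $w_{2n+2}\leq w_{2n+1}$. In round $0$ we take proper extensions. In later rounds we make the lengths cofinal in $\delta$ and the second coordinates unbounded. Then the round is completed on both boards. In round $0$ we get $B'=^*\omega\setminus B$, and in later rounds we get $e_\delta=^*e'_\delta$. So the two runs produce the same tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Assume that every ccc poset has property K, as is the case under $\MA$. Suppose that $\Sigma$ is a winning strategy in $G^*$, and let $T$, $B$ and $B'$ come from Lemma \ref{boards}.

\smallskip
\noindent\textbf{Case 1: $\Sigma$ belongs to Player I.} Then $B$ and $B'$ are $T$-large and have finite intersection. This contradicts Lemma \ref{ultra}(1).

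\smallskip
\noindent\textbf{Case 2: $\Sigma$ belongs to Player II.} Then neither $B$ nor $B'$ is $T$-large. By Lemma \ref{ultra}(2), both complements are $T$-large. They have finite intersection, which again contradicts Lemma \ref{ultra}(1).
\end{proof}

\begin{rem}
The hypothesis was used only through Lemma \ref{ultra}(2). For $t\in T$, define $t^*\colon\omega\cdot\dom(t)\to2$ by letting $t^*(\omega\cdot\xi+n)=1$ if and only if $t(\xi)=n$. The initial segments of these functions form a coherent Aronszajn tree $T^*$, and $\Delta(s^*,t^*)=\omega\cdot\Delta(s,t)+\val(s,t)$. So the dichotomy in Lemma \ref{ultra}(2) holds whenever Todor\v{c}evi\'c's filter $\mathcal{U}(T^*)$ is an ultrafilter. Krueger and Martinez Mendoza \cite{KM26} recently showed that $\CH$ is consistent with this filter being an ultrafilter for every coherent Aronszajn tree. In their model, $\CH$ holds and $G^*$ is not determined.
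\end{rem}

\end{document}
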